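\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Non-Cutoff for Random Birth and Death Chains]{A Short Proof of Non-Cutoff for Random Birth and Death Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

Let $K_{n}$ be independent birth and death kernels on $\{1, \ldots, n\}$, each uniformly distributed among those with a prescribed stationary distribution $\pi_{n}$. Smith's comparison theorem says that, under several regularity conditions on $\pi_{n}$, the lazy versions of these chains almost surely have no cutoff if the Metropolis chains for $\pi_{n}$ have none. We give a short elementary proof of this conclusion for every sequence $\pi_{n}$, with no regularity conditions and no assumption on the Metropolis chains. The only information used about the random kernel is that decreasing the flow across an edge leaves it admissible. We also show that independence cannot be dropped from the comparison theorem.

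\section{Introduction}

Diaconis and Wood \cite{DiWo13} proved that random birth and death (BD) chains with uniform stationary distribution do not exhibit cutoff. Smith \cite{Smit12} took up the question for general stationary distributions $\pi_{n}$. His main result, Theorem 21 of \cite{Smit12}, assumes that two functionals built from $\pi_{n}$ converge to limits continuous in the Skorokhod $M_{1}$ topology, that four sequences of indices diverge, and that the Metropolis chains for $\pi_{n}$ have no cutoff. It concludes that the random chains almost surely have no cutoff. His argument, the only one we know of, uses a Markov property and spatial mixing estimates for the entries of the kernel, a coupling to the limiting process of \cite{DiWo13}, and a functional stable limit theorem for dependent sequences.

Here we reach the same conclusion without these tools and without these three assumptions. Section \ref{SecPrelim} shows that a chain with one dominant bottleneck has mixing time comparable to its relaxation time. Section \ref{SecMain} shows, by a change of variables in one coordinate, that a random chain on $n$ states has such a bottleneck with probability at least $1/(2 \log (2n))$. The Borel--Cantelli lemma then gives Theorem \ref{ThmMain}. These two sections are the whole proof.

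Kernels in a random sequence are drawn independently. This is the convention set up in Section 5 of \cite{Smit12}, although it is not repeated in the statement of Theorem 21. Section \ref{SecDep}, which is not used in the proof, shows that the convention is needed: if the joint law of the kernels is arbitrary, that statement is false. The same section gives a condition under which the comparison does hold for every joint law.

We now fix notation. Let $\pi$ be a distribution with support $[n] = \{1, \ldots, n\}$, and let $\mathcal{A}_{\pi}$ be the set of tridiagonal stochastic matrices that are reversible with respect to $\pi$. We describe $K \in \mathcal{A}_{\pi}$ by its conductances $c_{i} = \pi(i) K[i,i+1]$, $1 \leq i \leq n-1$. With $c_{0} = c_{n} = 0$, this identifies $\mathcal{A}_{\pi}$ affinely with the polytope
\begin{equation*}
\mathcal{C}_{\pi} = \{ c \in [0,\infty)^{n-1} \, : \, c_{i-1} + c_{i} \leq \pi(i) \text{ for } 1 \leq i \leq n \}.
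\end{equation*}
Thus a uniformly chosen $K$ corresponds to a uniform point of $\mathcal{C}_{\pi}$. Almost surely all $c_{i}$ are positive, and we assume this throughout.

As in \cite{Smit12}, all mixing quantities refer to the lazy kernel $K' = \frac{1}{2}(I + K)$. Its second largest eigenvalue is $\lambda$, and
\begin{equation*}
d(t) = \max_{x} \Vert (K')^{t}[x, \cdot] - \pi \Vert_{TV}, \qquad \tau(\epsilon) = \min \{ t \, : \, d(t) < \epsilon \}, \qquad \tau = \tau(\tfrac{1}{4}).
\end{equation*}
A sequence of chains exhibits \textit{cutoff} if $\tau_{n}(\epsilon)/\tau_{n}(1-\epsilon) \rightarrow 1$ for every $0 < \epsilon < 1$.

Several ingredients come from earlier work. The idea that a single very small transition probability can destroy cutoff, and that Borel--Cantelli makes this happen infinitely often, is in Section 5 of \cite{Smit12}, which builds on Section 7 of \cite{DiWo13}. There it is carried out for two particular families, the `IF' and binomial distributions, by estimating the hitting time and the spectral gap separately. The bounds in Section \ref{SecPrelim} are standard, and the coupling is that of Lemma 2.3 of Ding, Lubetzky and Peres \cite{DLP10}; see also \cite{ChSa13}. We include proofs to keep the argument self-contained. For independent summands, the study of the largest term of a heavy-tailed sum goes back at least to Darling \cite{Darl52}. The new step is Lemma \ref{LemDominant}, which produces a dominant term for every $\pi$ without estimating the size of the sum.

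\section{Cutoff Preliminaries} \label{SecPrelim}

In this section the kernel is not random. First we recall why a bound on $\tau(1-\lambda)$ rules out cutoff (see Proposition 18.4 of \cite{LPW09}).

\begin{lemma}[Product Condition] \label{LemProduct}
If $n \geq 3$ and $\tau(1-\lambda) \leq C$, then $\tau(\epsilon) > 2 \tau(1-\epsilon)$ for $\epsilon = \frac{1}{2} e^{-4C}$.
\end{lemma}

\begin{proof}
Evaluating an eigenfunction where its modulus is largest gives $d(t) \geq \frac{1}{2} \lambda^{t}$. The trace of $K'$ is at least $n/2$, so $\lambda \geq \frac{1}{4}$, and hence $\lambda \geq e^{-2(1-\lambda)}$. Therefore $d(2\tau) \geq \epsilon$, and $\tau(\epsilon) > 2 \tau \geq 2 \tau(1-\epsilon)$.
\end{proof}

Both factors of this product can be bounded using a single sum. For $1 \leq i \leq n-1$, put
\begin{equation*}
F_{i} = \pi(1) + \cdots + \pi(i), \qquad y_{i} = \frac{F_{i}(1-F_{i})}{c_{i}}, \qquad H = \sum_{i=1}^{n-1} y_{i}.
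\end{equation*}
Since $c_{i} \leq \min(F_{i}, 1-F_{i})$, each $y_{i}$ is at least $\frac{1}{2}$. Call the edge $j$ \textit{dominant} if $y_{j} > \sum_{i \neq j} y_{i}$, that is, if $y_{j} > H/2$.

\begin{lemma}[Bottleneck Bounds] \label{LemBottleneck}
We have $\tau \leq 514 H$, and $1 - \lambda \leq 1/(2y_{j})$ for every $j$. In particular, if some edge is dominant, then $\tau(1-\lambda) \leq 514$.
\end{lemma}

\begin{proof}
The indicator of $\{1, \ldots, j\}$ has Dirichlet form $c_{j}/2$ and variance $F_{j}(1-F_{j})$. The variational formula for the spectral gap gives the second bound.

For the first, start $X$ at any state and $Y$ from $\pi$. At each step, let a fair coin select one of the two, and move only that one according to $K$. Both are then Markov chains with kernel $K'$, and $X - Y$ changes by at most $1$ per step. Conditionally on the coins and the entire path of $X$, each $Y_{t}$ has law $\pi$.

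Let $a$ and $b$ be the least indices with $F_{a} \geq \frac{1}{16}$ and $F_{b} \geq \frac{15}{16}$, where $F_{n} = 1$. Let $T_{-}$ be the first time that $X_{t} \leq a$, and $T_{+}$ the first time that $X_{t} \geq b$. The mean passage time from $i$ to $i+1$ is $2F_{i}/c_{i}$, and from $i+1$ to $i$ it is $2(1-F_{i})/c_{i}$ (Section 2.5 of \cite{LPW09}). Hence
\begin{equation*}
E[T_{+}] \leq \sum_{i < b} \frac{2F_{i}}{c_{i}} \leq 32 H, \qquad E[T_{-}] \leq \sum_{i \geq a} \frac{2(1-F_{i})}{c_{i}} \leq 32 H.
\end{equation*}
With probability at least $\frac{7}{8}$, both $Y_{T_{-}} \geq a$ and $Y_{T_{+}} \leq b$. In that case $X - Y$ is nonpositive at time $T_{-}$ and nonnegative at time $T_{+}$, so the chains meet by time $\max(T_{-},T_{+})$. The coupling inequality and Markov's inequality give $d(t) \leq \frac{1}{8} + 64H/t$. Thus $\tau \leq 512 H + 1 \leq 514 H$.
\end{proof}

\section{Non-Cutoff by Rescaling One Edge} \label{SecMain}

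Our main result allows the $n$th chain to have any number $s(n) \geq 3$ of states, subject to a mild growth condition.

\begin{thm}[Non-Cutoff for All Stationary Distributions] \label{ThmMain}
Assume that $\sum_{n} 1/\log s(n) = \infty$. Let $\pi_{n}$ be any distribution with support $[s(n)]$, and let the $K_{n}$ be independent, with $K_{n}$ uniform on $\mathcal{A}_{\pi_{n}}$. Then, with probability $1$, $\tau_{n}(1-\lambda_{n}) \leq 514$ for infinitely many $n$, and the chains $\frac{1}{2}(I + K_{n})$ do not exhibit cutoff.
\end{thm}

Taking $s(n) = n$ or $s(n) = 2n$ gives Theorem 21 of \cite{Smit12}. Everything probabilistic is contained in the following lemma.

\begin{lemma}[Dominant Edge] \label{LemDominant}
Let $n \geq 3$, let $\pi$ have support $[n]$, and let $c$ be uniform on $\mathcal{C}_{\pi}$. Then
\begin{equation*}
P[\text{some edge is dominant}] \geq \frac{1}{2 \log(2n)}.
\end{equation*}
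\end{lemma}

\begin{proof}
Let $D_{j}$ be the event that edge $j$ is dominant. These events are disjoint. For $0 < t \leq 1$, consider the map that multiplies $c_{j}$ by $t$ and fixes the other coordinates. It sends $\mathcal{C}_{\pi}$ into itself and multiplies volumes by $t$. It also replaces $y_{j}$ by $y_{j}/t$ and fixes the other $y_{i}$, so it sends the event $\{ y_{j} > tH \}$ into $D_{j}$. Therefore
\begin{equation*}
t \, P[y_{j} > tH] \leq P[D_{j}].
\end{equation*}
Using this for $t \geq \frac{1}{2n}$, and the trivial bound for smaller $t$,
\begin{equation*}
E\left[ \frac{y_{j}}{H} \right] = \int_{0}^{1} P[y_{j} > tH] \, dt \leq \frac{1}{2n} + P[D_{j}] \log(2n).
\end{equation*}
Now sum over $j$. The ratios $y_{j}/H$ add up to $1$, so $1 \leq \frac{1}{2} + P[\bigcup_{j} D_{j}] \log(2n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The events that $K_{n}$ has a dominant edge are independent, and by Lemma \ref{LemDominant} their probabilities have a divergent sum. By Borel--Cantelli, almost surely infinitely many occur. For each such $n$, Lemma \ref{LemBottleneck} gives $\tau_{n}(1-\lambda_{n}) \leq 514$, and Lemma \ref{LemProduct} gives $\tau_{n}(\epsilon) > 2\tau_{n}(1-\epsilon)$ for an absolute constant $\epsilon > 0$.
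\end{proof}

Theorem \ref{ThmMain} also contains the slow-growth non-cutoff statements for the IF and binomial distributions in Theorems 18 and 20 of \cite{Smit12}. In the binomial case it replaces the divergence of $\sum_{n} 1/(\sqrt{s(n)} \log s(n))$ by a much weaker condition. According to Theorem 18 of \cite{Smit12}, some IF distributions do give cutoff whenever $\sum_{n} 1/\log s(n)$ converges, so the growth condition cannot be relaxed.

\section{Dependent Kernels and Metropolis Chains} \label{SecDep}

This section examines the assumption of independence. Put $w_{i} = \min(\pi(i), \pi(i+1))$. The Metropolis chain of \cite{Smit12} is the lazy chain with $c_{i} = w_{i}/2$, and we mark its quantities with the subscript $Met$. The proof in \cite{Smit12} passes through an estimate of the form
\begin{equation} \label{EqCompare}
\lim_{n \rightarrow \infty} P\left[ \tau_{n}(1-\lambda_{n}) \leq C \, \tau_{Met,n}(1-\lambda_{Met,n}) \right] = 1,
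\end{equation}
which does not involve the joint law of the kernels. We prove \eqref{EqCompare} under an entropy condition, and then show that it can fail under the hypotheses of \cite{Smit12}.

Write $\lesssim$ and $\asymp$ for comparisons up to absolute constants. Let $u$, $m$, $v$ be the $\frac{1}{4}$, $\frac{1}{2}$, $\frac{3}{4}$ quantiles of $\pi$. We use two published results. First, by Theorems 1.1 and 1.2 of \cite{ChSa13}, the latter based on \cite{Micl99},
\begin{equation} \label{EqOrders}
\tau \asymp H, \qquad \frac{1}{1-\lambda} \asymp B := \max \left( \max_{j < m} F_{j} \sum_{i=j}^{m-1} \frac{1}{c_{i}}, \ \max_{j \geq m} \, (1-F_{j}) \sum_{i=m}^{j} \frac{1}{c_{i}} \right).
\end{equation}
Second, by \cite{DLP10}, a sequence of lazy irreducible BD chains exhibits cutoff if and only if $\tau_{n}(1-\lambda_{n}) \rightarrow \infty$.

Put $R_{i} = w_{i}/c_{i} \geq 1$ and $h_{i} = F_{i}(1-F_{i})/w_{i}$, so that $H = \sum_{i} h_{i} R_{i}$ and $H_{Met} = 2\sum_{i} h_{i}$.

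\begin{lemma}[Weighted Sums] \label{LemSums}
Let $c$ be uniform on $\mathcal{C}_{\pi}$. Then $P[R_{i} > t] \leq 8/t$ for $t > 0$. If $p$ is a probability vector on the edges with entropy $S = \sum_{i} p_{i} \log(1/p_{i})$, then for all $L \geq 1$,
\begin{equation*}
P\Big[ S - L \leq \sum_{i} p_{i} R_{i} \leq 8S + 9L \Big] \geq 1 - \frac{56}{L}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mathcal{G}_{i} = \sigma(c_{1}, \ldots, c_{i-2})$. We claim that, for $t \geq 1$,
\begin{equation} \label{EqTails}
1/t \leq P[R_{i} > t \mid \mathcal{G}_{i}] \leq 8/t.
\end{equation}
Given all other coordinates, $c_{i}$ is uniform on an interval $[0,r]$ with $r \leq w_{i}$, which gives the lower bound. For the upper bound, replace $(c_{i-1}, c_{i}, c_{i+1})$ by $\frac{1}{2}(c_{i-1}, tc_{i}, c_{i+1})$. This map fixes the remaining coordinates, sends $\{ R_{i} > t \}$ into $\mathcal{C}_{\pi}$, and has Jacobian at least $t/8$.

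Discard the indices with $p_{i} = 0$, and let $\xi_{i} = \min(R_{i}, L/p_{i})$. With probability at least $1 - 8/L$, $\xi_{i} = R_{i}$ for all $i$. Integrating \eqref{EqTails} shows that $\mu_{i} = E[\xi_{i} \mid \mathcal{G}_{i}]$ lies between $\log(L/p_{i})$ and $1 + 8\log(L/p_{i})$, and that $E[\xi_{i}^{2}] \leq 16L/p_{i}$. In particular $S \leq \sum_{i} p_{i} \mu_{i} \leq 8S + 8L$. The variables $\xi_{i} - \mu_{i}$ and $\xi_{j} - \mu_{j}$ are orthogonal when $|i-j| \geq 2$, so $\sum_{i} p_{i}(\xi_{i} - \mu_{i})$ has second moment at most $3 \sum_{i} p_{i}^{2} E[\xi_{i}^{2}] \leq 48L$. It therefore exceeds $L$ in modulus with probability at most $48/L$.
\end{proof}

\begin{prop}[Comparison for Any Joint Law] \label{PropCompare}
Fix $\alpha, \delta > 0$. Let $n$ range over an infinite set of integers, and let $\pi_{n}$ have support $[n]$. Suppose that there are $x_{n} < m_{n}$ such that
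\begin{equation} \label{EqAdmissible}
F_{x_{n}} \sum_{i=x_{n}}^{m_{n}-1} \frac{1}{w_{i}} \geq \alpha B_{Met,n},
\end{equation}
and such that the probability vector proportional to the terms of this sum has entropy at least $\delta \log n$. Then \eqref{EqCompare} holds with $C \lesssim 1/(\alpha \delta)$. If the Metropolis chains do not exhibit cutoff, then almost surely neither do the random chains, whatever their joint law.
\end{prop}

\begin{proof}
Apply Lemma \ref{LemSums} with $L = \sqrt{\log n}$ to this vector, and to the vector proportional to $(h_{i})$, whose entropy is at most $\log n$. With probability tending to $1$,
\begin{equation*}
B \geq \tfrac{1}{2} \alpha \delta B_{Met,n} \log n, \qquad H \leq 5 H_{Met,n} \log n.
\end{equation*}
By \eqref{EqOrders}, this gives \eqref{EqCompare}. If the Metropolis chains have no cutoff, their product is bounded along a subsequence. Events whose probabilities tend to $1$ occur infinitely often almost surely, so Lemma \ref{LemProduct} applies.
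\end{proof}

For uniform $\pi_{n}$ one may take $x_{n} = \lfloor n/4 \rfloor$. This recovers the result of \cite{DiWo13}, which is the application given in Section 6 of \cite{Smit12}.

We now state the hypotheses of Theorem 21 of \cite{Smit12} in full. One chooses $x_{n}$ satisfying \eqref{EqAdmissible}, with $F_{x_{n}-1}$ in place of $F_{x_{n}}$, or its mirror image. For $\phi$ in the Skorokhod space $D[0,1]$, one sets
\begin{align*}
\widehat{f}_{n}(\phi) &= \max \left( \sum_{i < v_{n}} \frac{F_{i}}{\pi_{n}(i)} \phi(i/n), \ \sum_{i > u_{n}} \frac{1-F_{i-1}}{\pi_{n}(i)} \phi(i/n) \right), \\
\widehat{g}_{n}(\phi) &= F_{x_{n}-1} \sum_{i=x_{n}}^{m_{n}-1} \frac{\phi(i/n)}{\pi_{n}(i)}.
\end{align*}
Divide $\widehat{f}_{n}$ by the value of its first sum at $\phi \equiv 1$, and $\widehat{g}_{n}$ by $\widehat{g}_{n}(1)$. The resulting functionals are required to converge to $M_{1}$-continuous limits, and $x_{n}$, $u_{n}$, $n - v_{n}$ and $m_{n} - x_{n}$ are required to diverge. Convergence of functionals is checked in \cite{Smit12} on individual test functions. In the example below it holds even along every $M_{1}$-convergent sequence $\phi_{n} \rightarrow \phi$.

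\begin{prop}[Independence Is Needed] \label{PropExample}
There are distributions $\pi_{n}$ on $[n]$ satisfying these hypotheses, whose Metropolis chains do not exhibit cutoff, and for which $\tau_{n}(1-\lambda_{n}) \rightarrow \infty$ in probability. Uniform kernels $K_{n} \in \mathcal{A}_{\pi_{n}}$ can be coupled so that there is cutoff almost surely.
\end{prop}

\begin{proof}
Let $n$ be large, $\ell = \lfloor n/2 \rfloor$ and $k = \lceil \log n \rceil$. Call the $k$ sites $\ell + \lfloor r(n-\ell)/(k+1) \rfloor$, $1 \leq r \leq k$, \textit{narrow}, and let $N$ be the set of $2k$ edges that touch them. Take $\pi_{n}(i)$ proportional to
\begin{equation*}
\begin{cases}
2^{i-\ell} & \text{if } i \leq \ell \text{ is odd}, \\
2^{i-\ell} n^{-2} & \text{if } i \leq \ell \text{ is even}, \\
k n^{-2} & \text{if } i \text{ is narrow}, \\
1 & \text{otherwise}.
\end{cases}
\end{equation*}
The total weight is asymptotic to $n/2$, and $F_{i} = 2i/n - 1 + o(1)$ uniformly for $i > \ell$. So $(u_{n}, m_{n}, v_{n})/n \rightarrow (\frac{5}{8}, \frac{3}{4}, \frac{7}{8})$. For $i \leq \ell$ we have $F_{i} \asymp 2^{i-\ell}/n$ and $1/w_{i} \lesssim 2^{\ell-i} n^{3}$, with $h_{i} \asymp n^{2}$ when $i < \ell$. For $i > \ell$ we have $1/w_{i} \asymp n^{3}/k$ if $i \in N$, and $1/w_{i} \asymp n$ otherwise.

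\textbf{The hypotheses.} Take $x_{n} = u_{n}$. The four index sequences diverge. The estimates above give
\begin{equation*}
n^{3} \asymp F_{x_{n}-1} \sum_{i=x_{n}}^{m_{n}-1} \frac{1}{w_{i}} \leq B_{Met,n} \lesssim H_{Met,n} \asymp n^{3}.
\end{equation*}
Thus $x_{n}$ is an allowed choice, and the Metropolis chains have no cutoff.

At an even site $i \leq \ell$ we have $F_{i}/\pi_{n}(i) = \frac{2}{3}(1-2^{-i})n^{2} + O(1)$, and at a narrow site $1/\pi_{n}(i) \sim n^{3}/(2k)$. All other sites together contribute weight $O(n^{2})$ to the functionals. What remains are Riemann sums, and
\begin{align*}
n^{-3} \widehat{f}_{n}(\phi) &\rightarrow \max \left( \frac{1}{3} \int_{0}^{1/2} \phi(z) \, dz + \int_{1/2}^{7/8} (2z-1) \phi(z) \, dz, \ \int_{5/8}^{1} (2-2z) \phi(z) \, dz \right), \\
n^{-3} \widehat{g}_{n}(\phi) &\rightarrow \frac{1}{4} \int_{5/8}^{3/4} \phi(z) \, dz.
\end{align*}
Both normalizing constants are asymptotic to positive multiples of $n^{3}$. If $\phi_{n} \rightarrow \phi$ in $M_{1}$, then the $\phi_{n}$ are uniformly bounded, and $\phi_{n}(z_{n}) \rightarrow \phi(z)$ whenever $z_{n} \rightarrow z$ and $\phi$ is continuous at $z$ (Section 12.5 of \cite{Whit02}). Since $\phi$ has only countably many discontinuities, the two limits are $M_{1}$-continuous, and the convergence still holds with $\phi_{n}$ on the left.

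\textbf{The random chains.} For $j \leq i \leq \ell$ we have $F_{j}/c_{i} \lesssim 2^{j-i} n^{2} R_{i}$. Hence
\begin{equation*}
H \gtrsim n^{2} \sum_{i < \ell} R_{i}, \qquad B \lesssim n^{2} \max_{i} R_{i} + \frac{n^{3}}{k} \sum_{i \in N} R_{i} + n \sum_{i} R_{i}.
\end{equation*}
Apply Lemma \ref{LemSums} to each of the three sums, with uniform weights and $L = \log k$, and bound the maximum by $n \log k$ using a union bound. With probability tending to $1$, $H \gtrsim n^{3} \log n$ and $B \lesssim n^{3} \log k$. By \eqref{EqOrders}, there are sets $G_{n} \subset \mathcal{A}_{\pi_{n}}$ with $P[G_{n}] \rightarrow 1$ on which
\begin{equation*}
\tau_{n}(1-\lambda_{n}) \gtrsim \frac{\log n}{\log \log n}.
\end{equation*}
Finally, let $U$ be a single uniform variable on $[0,1]$. Draw $K_{n}$ uniformly from $G_{n}$ if $U \leq P[G_{n}]$, and uniformly from its complement otherwise. Each $K_{n}$ is uniform on $\mathcal{A}_{\pi_{n}}$, and almost surely $K_{n} \in G_{n}$ for all large $n$. By the criterion of \cite{DLP10}, there is cutoff.
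\end{proof}

The paper \cite{Smit12} closes with the conjecture that the random chains indexed by $s(n)$ have no cutoff whenever $\sum_{n} 1/(\tau_{Met,s(n)}(1-\lambda_{Met,s(n)}))$ diverges. Theorem \ref{ThmMain} confirms this when $\sum_{n} 1/\log s(n) = \infty$. Without some restriction on growth the conjecture fails. In the example above the Metropolis series diverges for every $s$, while independent kernels almost surely exhibit cutoff once $s$ grows fast enough that $\sum_{n} (1 - P[G_{s(n)}]) < \infty$.

\end{document}
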